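# Limits on the annealing of capped $Ga_{1-x}Mn_xAs$ epilayers, and annealing without a free surface

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive bounds, valid at all times within the nonlinear drift-diffusion model, on the removal of Mn interstitials from a capped $Ga_{1-x}Mn_xAs$ epilayer. Under any undoped cap, the hole density has a ceiling that rises only logarithmically with annealing time, however efficient the surface sink. For a thick, clean GaAs cap with a neutral absorbing surface, upper and lower bounds on the annealing time both grow as the fifth power of the cap thickness. The suppression can nevertheless be avoided. We give a condition on doping and valence band offset under which a p-type cap extracts the interstitials on a diffusive time scale, even when the structure is sealed.

---

Semiconductors in which holes mediate ferromagnetic order offer a magnetism that can be adjusted by doping or gating [1,2]. Most uses of this property place the magnetic layer inside a heterostructure, so it matters whether a buried layer can be made as good as an exposed one.

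In $Ga_{1-x}Mn_xAs$ the main obstacle is interstitial Mn ($Mn_I$), a double donor that removes holes and lowers the Curie temperature $T_c$ [3,4]. Annealing drives $Mn_I$ to the surface, where it is passivated [5,6]. Stone *et al.* [7] found that 10 monolayers (ML) of GaAs eliminate the benefit of a two-hour anneal at 250 °C, and inferred that embedded layers will always differ from single epilayers. Like Edmonds *et al.* [5], they ascribed the effect to a p-n junction formed by the interstitials. Kirby *et al.* [8] confirmed the suppression with a thicker cap. Adell *et al.* [9] found that Mn passes through 4 ML but not 8 ML, and explained this qualitatively by band bending from As antisites and Fermi level pinning. Horák *et al.* [10] solved the drift-diffusion and Poisson equations numerically for an uncapped film. Lateral patterning restores annealing, but does so by exposing new surfaces [11]. We know of no derivation of how the suppression depends on time, cap thickness and hole density.

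We report such a derivation, which uses neither linearization nor a steady-state approximation. Its main results are the ceiling on the hole density in Eq. (12), the fifth-power law in Eqs. (13) and (14), and the bound in Eq. (16) on the time needed to anneal a sealed structure. The work is theoretical. The inequalities are exact within the model, while the numerical examples use representative parameters and are not fits.

We use the model of Ref. [10], with general hole statistics and a cap added. The film occupies $-L<z<0$ and the cap $0<z<d$. Let $\eta$ be minus the electrostatic potential in units of $k_BT/e$, with its zero chosen so that $\eta=(E_v-E_F)/k_BT$ in the film. The holes are in equilibrium, with density $P(\eta)$. Each layer has its own positive function $P$, with $P'>0$, which may include a band offset and holes trapped on antisites. In the film we also take $P$ to be convex, as it is for a parabolic band. The interstitial density $c$, activity $u$ and flux $J$ obey

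$$c=Sue^{2\eta},\qquad J=-Ke^{2\eta}\partial_zu,\qquad \partial_tc=-\partial_zJ, \tag{1}$$

$$\partial_z^2\eta=\kappa\,[P(\eta)+2c-A],\qquad \kappa=e^2/\epsilon k_BT. \tag{2}$$

Here $A$ is the fixed acceptor density, $S$ the relative solubility of $Mn_I$, and $K/S$ its diffusivity. These are constant in each layer. In the film $A=N$, $S=1$ and $K=D$, and elsewhere in the text $A$, $S$ and $K$ denote the cap values unless they appear under an integral over both layers. The quantities $u$, $J$, $\eta$ and $\partial_z\eta$ are continuous at $z=0$, and we consider solutions that are smooth within each layer. The boundary conditions are

$$J=\partial_z\eta=0\ \ (z=-L),\qquad \partial_z\eta=-\kappa\sigma(\eta),\ \ J\ge0\ \ (z=d). \tag{3}$$

The surface charge satisfies $\sigma\ge0$ and $\sigma'\ge0$, which covers neutral surfaces and pinning by donor states. The surface is otherwise required only not to emit interstitials, so it may be a perfect sink, a saturating oxide [6,10] or a seal. Initially $u=u_0$ throughout the film, and $u$ does not increase outward in the cap. The initial number of interstitials per unit area is $n_0$.

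We first show that the flux never reverses. Define $I=\partial_t\partial_z\eta+2\kappa J$. The time derivative of Eq. (2) gives $\partial_zI=\kappa P'\partial_t\eta$, and hence

$$I-\partial_z\!\left(\frac{\partial_zI}{\kappa P'}\right)=2\kappa J. \tag{4}$$

By Eq. (3), $I=0$ at $z=-L$, and $I+(\sigma'/P')\partial_zI=2\kappa J\ge0$ at $z=d$. A negative minimum of $I$ therefore cannot lie at either end. At an interior minimum, Eq. (4) gives $I\ge2\kappa J$. Since $\min_zJ\le J(-L)=0$, it follows that $I\ge2\kappa\min_zJ$ everywhere. Differentiating $J=-(K/S)(\partial_zc-2c\,\partial_z\eta)$ in time gives

$$\partial_tJ=(K/S)\left[\partial_z^2J-2\,\partial_z\eta\,\partial_zJ+2c\,(I-2\kappa J)\right]. \tag{5}$$

At a negative spatial minimum of $J$, the right side is nonnegative. Both arguments also hold at $z=0$, because the continuity of $\partial_zI/P'$ and $\partial_zJ/S$ forces both one-sided derivatives to vanish at a minimum there. Now fix $\alpha>0$. If $J+\alpha(1+t)$ reached zero for a first time, it would do so at a negative minimum of $J$ with $\partial_tJ\le-\alpha$, which is impossible. Letting $\alpha\to0$ gives $J\ge0$, and then $I\ge0$.

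Both $J$ and $I$ vanish at $z=-L$, so their slopes there are nonnegative. At that point $\partial_tc\le0$ and $\partial_t\eta\ge0$, so $u(-L,t)$ never increases. With $J\ge0$ this gives

$$0\le u(d,t)\le u(z,t)\le u(-L,t)\le u_0. \tag{6}$$

The right side of Eq. (2) increases with $\eta$, so by the maximum principle [12], raising $u$, $P$ or $\sigma$ lowers $\eta$ everywhere. Let $\eta_+(z)$ and $\eta_-(z)$ solve Eq. (2), with the electrostatic conditions in Eq. (3), for $u=0$ and $u=u_0$ respectively. Then $\eta_-\le\eta\le\eta_+$ at all times. We define two time-independent diffusion resistances,

$$R_{\min}=\int_0^d\frac{e^{-2\eta_+}}{K}\,dz,\qquad R_{\max}=\int_{-L}^d\frac{e^{-2\eta_-}}{K}\,dz. \tag{7}$$

We next relate the activity to the mean interstitial and hole densities in the film, $\bar c$ and $\bar p$. A neutral film with interstitial density $c$ has activity

$$U(c)=c\,\exp[-2P^{-1}(N-2c)].$$

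This function increases on $0<c<N/2$, and we extend it by $0$ below and $\infty$ above that range. Define $c_0$ and $\eta_0$ by $U(c_0)=u_0$ and $P(\eta_0)=N-2c_0$.

The film departs from neutrality by the charge $Q=-\partial_z\eta(0)/\kappa$ held by the cap and surface. Let $A_m=\max(N,A)$. Since $\partial_z^2\eta\ge-\kappa A_m$, the slope at $z=0$ needs a distance of at least $|Q|/A_m$ to relax to the values allowed by Eq. (3). Over that distance $\eta$ changes by at least $\kappa Q^2/2A_m$, in the film if $Q>0$ and in the cap if $Q<0$. If $\Omega$ bounds this band bending (the functions $\eta_\pm$ supply such a bound), then $|Q|\le Q_m=(2A_m\Omega/\kappa)^{1/2}$. We write $\delta=Q_m/2L$.

Let $u(0,t)=U(c_a)$ and $P(\eta_a)=N-2c_a$. Wherever $\eta>\eta_a$ in the film, Eq. (6) gives $c\ge c_a$, and so $\partial_z^2\eta\ge\kappa[P(\eta)-P(\eta_a)]$. Integrate over these intervals. Only an endpoint at $z=0$ can contribute positively to the left side, so

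$$L[\bar p-P(\eta_a)]\le\max(-Q,0).$$

The charge balance $L(\bar p+2\bar c-N)=-Q$ then yields $\bar c\ge c_a-\delta$. Similarly, let $u(-L,t)=U(c_b)$ and $P(\eta_b)=N-2c_b$. Integration over the intervals where $\eta<\eta_b$ gives $L[\bar p-P(\eta_b)]\ge-\max(Q,0)$. Together these results read

$$u(0,t)\le U(\bar c+\delta),\qquad \bar c\le c_b+\delta,\qquad \bar p\ge N-2c_b-2\delta. \tag{8}$$

We can now bound the loss through the cap. Let $m(z,t)$ count the interstitials beyond the plane $z$, including those already absorbed, so that $\partial_tm=J$. Let $W(t)$ be the average of $m$ over the cap with weight $e^{-2\eta_+}/KR_{\min}$. Because $J\ge0$ and $\eta\le\eta_+$,

$$u(0,t)\ge\int_0^d\frac{Je^{-2\eta}}{K}\,dz\ge R_{\min}\frac{dW}{dt}. \tag{9}$$

Also $m(d,t)\le W\le m(0,t)=n_0-L\bar c$. The quantity $Y=(n_0-W)/L+\delta$ is therefore at least $\bar c+\delta$. Equations (8) and (9) give

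$$Y(0)\ge c_0,\qquad LR_{\min}\frac{dY}{dt}\ge-U(Y).$$

Hence $Y\ge C(t)$, where $C$ is defined by

$$\int_{C}^{c_0}\frac{dc}{U(c)}=\frac{t}{LR_{\min}}. \tag{10}$$

For every cap and every sink, the number of interstitials left in the structure thus satisfies

$$n(t)=n_0-m(d,t)\ge L\,[C(t)-\delta]. \tag{11}$$

For an undoped cap, overall neutrality gives $L\bar p\le NL-2n$, so $\bar p\le P(\eta_C)+2\delta$ with $P(\eta_C)=N-2C$. Substitute $dc=-P'd\eta/2$ in Eq. (10), and use $c\le c_0$ and $P'\ge P'(\eta_0)$. The integral is then at least $P'(\eta_0)(e^{2\eta_C}-e^{2\eta_0})/4c_0$. We obtain the ceiling

$$\boxed{\ \bar p(t)\le P\!\left(\eta_0+\tfrac12\ln(1+t/\tau)\right)+2\delta,\qquad \tau=\frac{LR_{\min}P'(\eta_0)\,e^{2\eta_0}}{4c_0}.\ } \tag{12}$$

The process limits itself. Each departing interstitial returns two holes, which lower the Fermi level and bind the remaining interstitials more strongly to the film. At 250 °C, the hole Fermi energy in Eq. (12) gains at most 52 meV per tenfold increase in annealing time.

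A bound in the opposite direction holds for a perfect sink, $u(d,t)=0$. Equation (1) then gives $u(-L,t)\le\int_{-L}^d(Je^{-2\eta_-}/K)\,dz$. No more than $n_0$ interstitials cross any plane, and $u(-L,t)$ never increases, so integration in time gives $u(-L,t)\le n_0R_{\max}/t$. An undoped cap holds at most $Q/2\le L\delta$ interstitials, so Eq. (11) also gives $\bar c\ge C-2\delta$. The time $t(c)$ needed to bring $\bar c$ down to a value $c$, with $\delta<c<c_0-2\delta$, therefore satisfies

$$LR_{\min}\int_{c+2\delta}^{c_0}\frac{dc'}{U(c')}\ \le\ t(c)\ \le\ \frac{n_0R_{\max}}{U(c-\delta)}. \tag{13}$$

The two resistances coincide asymptotically for a thick, clean GaAs cap with $\sigma=0$. In the cap, $\eta_\pm$ obey $\partial_z^2\eta=\kappa G(\eta)$, with $G=P$ for $\eta_+$ and $G=P+2Su_0e^{2\eta}$ for $\eta_-$. The first integral is

$$(\partial_z\eta)^2=2\kappa\int_{\eta(d)}^{\eta}G\,d\eta'.$$

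As $d$ grows, $\eta_\pm(0)$ stay below $P^{-1}(N)$ by the maximum principle. They also stay bounded below. Otherwise the first integral would force $Q\to0$, while the film, in which $|\partial_z\eta_\pm|\le\kappa Q$, would lose its mobile charge and carry $-NL$. Consequently $\delta$ and the film's contribution to $R_{\max}$ remain bounded, and $\eta_\pm(d)\to-\infty$.

The part of the cap where $\eta$ exceeds any fixed cutoff $\eta_*$ has bounded width. Below the cutoff, both functions $G$ equal $N_ve^\eta[1+O(e^{\eta_*})]$, where $N_v$ is the effective valence band density of states. Taking $d\to\infty$ and then $\eta_*\to-\infty$ leaves the classical space charge profile [13],

$$N_ve^{\eta}=\frac{\pi^2}{2\kappa d^2}\,\sec^2\frac{\pi(d-z)}{2d}.$$

Since $\cos^4$ averages to $3/8$,

$$\boxed{\ R_{\min}\sim R_{\max}\sim\frac{3\kappa^2N_v^2}{2\pi^4K}\,d^5\qquad(d\to\infty).\ } \tag{14}$$

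Both sides of Eq. (13) thus grow as $d^5$, so the exponent is exact. Where the resistance is concentrated, the ratio of interstitials to holes vanishes as $d^{-2}$. The barrier is therefore built by holes spilling out of the film, and it requires neither interstitial space charge [5,7] nor antisites and pinning [9]. Antisites and surface donors lower $\eta_+$, so they can only increase $R_{\min}$.

A 10 ML cap ($d=2.83$ nm) is too thin for Eq. (14), but $R_{\min}$ can be bounded directly. We take $T=523$ K, a relative permittivity of 12.9 and a parabolic band of mass $0.5m_e$ in both layers. These give $\kappa=31.1$ nm and $N_v=0.0204$ nm$^{-3}$. For the film we take $L=50$ nm, $N=1.0$ nm$^{-3}$ and $c_0=0.3$ nm$^{-3}$, or 5.9% Mn in total. Then $\eta_0=8.7$ and $P'(\eta_0)=0.067$ nm$^{-3}$. Allowing band bending up to 1.35 eV ($\Omega=30$) gives $\delta=0.014$ nm$^{-3}$.

The Fermi integral is a thermal average of its convex zero-temperature form, so $P\ge a\eta^{3/2}$ for $\eta\geq0$, with $a=4N_v/3\sqrt\pi$. This gives $P^{-1}(N)\le16.2$. The tangent at $\eta=3$ gives $\kappa P\ge q^2(\eta-1)$, with $q=1.114$ nm$^{-1}$. By the maximum principle,

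$$\eta_+\le1+15.2\,\frac{\cosh q(d-z)}{\cosh qd}. \tag{15}$$

Thus $\eta_+\le2.51$ in the outer 0.5 nm of the cap, so $KR_{\min}\ge3.3\times10^{-3}$ nm and $K\tau\gtrsim3.3\times10^5$ nm$^2$. By Eq. (9), the number crossing the cap, $W(t)-W(0)$, is at most a fraction $Kt/(5.9\times10^6\ \mathrm{nm}^2)$ of $c_0L$. By Eq. (12), doubling the hole density requires $Kt\gtrsim5\times10^9$ nm$^2$.

We know of no measurement of $K$, so for orientation we set $K=D$. The value $D\approx0.04$ nm$^2$/s at 160 °C [10] extrapolates to 1 nm$^2$/s at 250 °C with an activation energy of 0.7 eV [5], or to 25 nm$^2$/s with twice that energy. In two hours the free diffusion length exceeds $L$ in either case, yet at most about 0.1% or 3% of the interstitials cross the cap. This agrees with the suppression seen in Ref. [7]. Doubling the hole density would take more than six years even at the larger diffusivity.

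We now show that a buried film can still be annealed. Take a cap with acceptor density $A$ and $\sigma=0$, whose valence band edge lies $\Delta E_v$ below that of the film. Its outer boundary may be sealed. Let $P_g$ be its hole function, including the offset, and let

$$U_g(c)=(c/S)\exp[-2P_g^{-1}(A-2c)]$$

be its activity when neutral. Set $c_s=(n_0+Q_m/2)/d$, and assume $c_s<A/2$. Throughout the cap $u\ge u(d,t)$, and the cap holds at most $n_0$ interstitials. The argument for the first inequality in Eq. (8), applied to the cap, therefore gives $u(d,t)\le u_s\equiv U_g(c_s)$ at all times.

Choose a target density $c_1$ for which $u_1=U(c_1)>u_s$, and write $v=u(-L,t)$. Since $u\le v$ everywhere, the maximum principle keeps $\eta$ above the smaller of the two values at which the layers would be neutral at activity $v$. Hence, as long as $v\ge u_1$,

$$ve^{2\eta}\ge\min\left[U^{-1}(v),\,U_g^{-1}(v)/S\right]\ge\gamma\equiv\min(c_1,\,c_s/S).$$

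Dividing $v-u(d,t)=\int_{-L}^d(Je^{-2\eta}/K)\,dz$ by $v$ then gives

$$1-\frac{u_s}{u_1}\le\frac1\gamma\int_{-L}^d\frac JK\,dz.$$

We integrate in time, again using that at most $n_0$ interstitials cross any plane. The condition $v\ge u_1$ cannot persist beyond

$$\boxed{\ t_1=\frac{n_0\,(L/D+d/K)}{\gamma\,(1-u_s/u_1)}.\ } \tag{16}$$

By Eq. (8), at all later times $\bar c\le c_1+\delta$ and $\bar p\ge N-2c_1-2\delta$. Unlike $\tau$, the time $t_1$ contains no exponentially large barrier factor.

The condition $u_s<u_1$ has a simple form. Let $E_1$ be the hole Fermi energy of the film at the target density, and $E_2$ that of the cap at hole density $A-2c_s$, each measured from its own band edge. The condition is

$$E_1<\Delta E_v+E_2+\tfrac12k_BT\ln(Sc_1/c_s). \tag{17}$$

The offset thus lets a cap with far fewer holes than the film act as a sink. The control of dopant segregation by the Fermi level and by band offsets is known from Zn and Be diffusion in III-V heterostructures [14,15], and we borrow that principle here. Be-doped (Ga,Al)As barriers have also been used to raise $T_c$ by modulation doping [16]. Equations (16) and (17) instead concern the transfer of the interstitials themselves after growth.

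As an example, cover the same film, with $n_0=15$ nm$^{-2}$, by 300 nm of AlAs doped to $A=3\times10^{20}$ cm$^{-3}$. We take $\Delta E_v=0.53$ eV [17], a hole mass of $0.8m_e$, $S=1$ and $K=D$. Then $c_s=0.052$ nm$^{-3}$ and $(\Delta E_v+E_2)/k_BT=14.9$. The target $c_1=0.086$ nm$^{-3}$ guarantees a doubled hole density and has $E_1/k_BT=14.2$. This gives $u_s/u_1<0.2$ and $Kt_1\lesssim1.3\times10^5$ nm$^2$, or between about 1.4 and 36 hours for the diffusivities above. At equal $K$, the sealed structure doubles its hole density more than $10^4$ times faster than is possible under 10 ML of undoped GaAs.

These estimates are less secure than the inequalities behind them. A local relation $P(\eta)$ is crude on the scale of a few monolayers, and raising the hole mass to $0.7m_e$ weakens the 10 ML leakage bound about twentyfold. Pairing of $Mn_I$ with acceptors enters only through the constants $S$, $K$ and $D$. The buffer is treated as a reflecting wall, and precipitation is neglected. The AlAs example requires very heavy doping and depends on the unmeasured solubility $S$, with each tenfold decrease in $S$ costing 52 meV in Eq. (17).

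Our results extend the observation that a thin cap stops annealing to a law covering all annealing times and cap thicknesses. Within the model, neither a better surface sink nor a longer anneal offers a practical remedy for a thick undoped cap. A free surface is nevertheless not essential, since an adjacent layer satisfying Eq. (17) can take its place. This prediction can be tested by annealing a sealed structure and looking for a rise in $T_c$ together with the arrival of Mn in the p-type layer.

---

[1] H. Ohno, Science **281**, 951 (1998).

[2] T. Dietl and H. Ohno, Rev. Mod. Phys. **86**, 187 (2014).

[3] T. Dietl *et al.*, Science **287**, 1019 (2000).

[4] K. M. Yu *et al.*, Phys. Rev. B **65**, 201303 (2002).

[5] K. W. Edmonds *et al.*, Phys. Rev. Lett. **92**, 037201 (2004). The activation energy is quoted from cond-mat/0307140.

[6] K. Olejník *et al.*, Phys. Rev. B **78**, 054403 (2008).

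[7] M. B. Stone, K. C. Ku, S. J. Potashnik, B. L. Sheu, N. Samarth and P. Schiffer, Appl. Phys. Lett. **83**, 4568 (2003).

[8] B. J. Kirby *et al.*, cond-mat/0409270.

[9] J. Adell *et al.*, J. Phys.: Condens. Matter **23**, 085003 (2011); arXiv:0912.4680.

[10] L. Horák *et al.*, Phys. Rev. B **83**, 245209 (2011); arXiv:1105.0849.

[11] K. F. Eid *et al.*, Appl. Phys. Lett. **86**, 152505 (2005).

[12] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, 1967).

[13] N. F. Mott and R. W. Gurney, *Electronic Processes in Ionic Crystals* (Oxford, 1940).

[14] H. Bracht, W. Walukiewicz and E. E. Haller, "Modeling of atom diffusion and segregation in semiconductor heterostructures," Mater. Res. Soc. Symp. Proc.

[15] C.-H. Chen, U. M. Gösele and T. Y. Tan, "Fermi-level effect and junction carrier concentration effect on p-type dopant distribution in III-V compound superlattices," Mater. Res. Soc. Symp. Proc. (1999).

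[16] T. Wojtowicz *et al.*, Appl. Phys. Lett. **83**, 4220 (2003); cond-mat/0305047.

[17] I. Vurgaftman, J. R. Meyer and L. R. Ram-Mohan, J. Appl. Phys. **89**, 5815 (2001).
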